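\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nov}{\mathit{nov}}
\newcommand{\gain}{\mathit{gain}}
\newcommand{\host}{\mathit{host}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\Anchors}{\mathit{Anchors}}
\newcommand{\Bucket}{\mathit{Bucket}}
\newcommand{\Replace}{\mathit{Replace}}
\newcommand{\Greedy}{\textsc{Greedy}}
\newcommand{\GG}{\textsc{GreedyGrammar}}

\title{Subquadratic Algorithm for Greedy Grammar Compression of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \Greedy\ compressor of Apostolico and Lonardi builds a grammar for a word in rounds.
Each round takes the factor whose replacement by a new nonterminal shrinks the grammar the most.
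Searching for this factor afresh in every round gives $\Oh(n^2\log n)$ time for a word of length $n$.
We carry out all the rounds, with an exact maximum in each, in $\Oh(n^{4/3}\log^3 n)$ deterministic time.
To our knowledge this is the first strongly subquadratic algorithm for the problem.
Our main tool is a two-sided version of small-to-large merging.
It finds the most frequent factor of length $\ell$ by inspecting only $\Oh(n/\ell)$ positions.
We also obtain $\Oh(n^{3/2}\log^3 n)$ time in $\Oh(n\log n)$ space.
\end{abstract}

\section{Introduction}
Grammar-based compression describes a word by a context-free grammar that generates this word and no other.
Such grammars are used in data compression, in text indexing, and in the search for hierarchical structure in biological sequences.
Finding a smallest grammar is NP-hard~\cite{Charikar}, so grammars are usually built by heuristics.
The so-called \emph{global} heuristics repeatedly select a repeated factor, replace its occurrences by a new nonterminal, and add a rule for that nonterminal.

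There are three classic ways to select the factor.
Larsson and Moffat~\cite{RePair} take a most frequent pair of symbols, and they gave a linear-time implementation.
One can also take a longest repeated factor, for which Nakamura et al.~\cite{Nakamura} gave a linear-time algorithm.
The third way is to take the factor that saves the most.
It was proposed by Apostolico and Lonardi~\cite{AL} and is known as \Greedy.
Its approximation ratio was studied by Charikar et al.~\cite{Charikar} and by Bannai et al.~\cite{Bannai}.

No comparably fast algorithm has been found for \Greedy.
The saving depends both on the length of a factor and on the number of its \emph{non-overlapping} occurrences.
These numbers are stored in the Minimal Augmented Suffix Tree of Apostolico and Preparata~\cite{AP}, which Brodal et al.~\cite{Brodal} construct in $\Oh(n\log n)$ time.
There may be $\Omega(n)$ rounds, so rebuilding the tree in each of them yields $\Oh(n^2\log n)$ time, and any rebuilding approach is at least quadratic.
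Gall\'e et al.~\cite{Galle} obtained practical speed-ups by updating a suffix array in place.
Recent work on counting non-overlapping occurrences~\cite{Bals} concerns a text that does not change.
We are not aware of any strongly subquadratic bound for \Greedy.

A related technique appears in the algorithm of Kociumaka et al.~\cite{CST} for partial covers.
It merges sets of occurrences along the suffix tree and maintains a statistic of the gaps between them by local corrections.
As in the earlier work of Brodal and Pedersen~\cite{BP}, small sets are merged into large ones, so only $\Oh(n\log n)$ corrections are needed.
We apply small-to-large merging to two hierarchies at once, one for left and one for right contexts, on a sparse set of positions.

We use the formulation of \Greedy\ from~\cite{Charikar}, in which the size of a grammar is the total length of its right-hand sides.
Initially the only right-hand side is the input word.
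Let $\nov(u)$ be the maximum number of disjoint occurrences of a word $u$ in the current right-hand sides.
We call $u$ a \emph{pattern} if $|u|\ge2$ and $\nov(u)\ge2$, and we set
$$\gain(u)=(\nov(u)-1)(|u|-1).$$
A \emph{round} for a pattern $u$ scans each right-hand side from left to right, replaces the occurrences of $u$ that it meets by a new nonterminal $X$, and then adds the rule $X\to u$.
It replaces exactly $\nov(u)$ occurrences and lowers the size by $\gain(u)-1$.
\Greedy\ performs a round for a pattern of maximum gain, with ties broken arbitrarily, until no pattern is left.
(Such a pattern is automatically maximal in the sense of~\cite{Charikar}.)

\medskip
\noindent\GG\ {\bf problem}

{\bf Input:} a word $w$ of length $n$ over an ordered alphabet.

{\bf Output:} the grammar produced by an execution of \Greedy\ on $w$.

\begin{example}\label{ex}
Let $w=\texttt{abcdxabcdyabcdzbc}$.
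The first round selects $\texttt{abcd}$, of gain 6, and gives $S\to X\texttt{x}X\texttt{y}X\texttt{zbc}$, $X\to\texttt{abcd}$.
The gain of $\texttt{bc}$ drops from 3 to 1, and the second round gives
$S\to X\texttt{x}X\texttt{y}X\texttt{z}Y$, $X\to\texttt{a}Y\texttt{d}$, $Y\to\texttt{bc}$.
\end{example}

\noindent{\bf Our contribution.} We prove the following in the word RAM model.

\begin{theorem}\label{thm:main}
The \GG\ problem can be solved deterministically in $\Oh(n^{4/3}\log^3n)$ time and $\Oh(n^{4/3})$ space.
\end{theorem}

This breaks the quadratic barrier. It does not match the linear time known for the other two heuristics, and we leave that question open.

\paragraph{A Sketch of the Algorithm}
Fewer than $n^{1/3}$ rounds have gain above $n^{2/3}$, and we perform each of them from scratch.
The remaining rounds are divided into phases, in which the gains lie between $\frac45G$ and $G$.
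A pattern of such gain has length $\Oh(\sqrt G)$ or has $\Oh(\sqrt G)$ disjoint occurrences.
Short patterns are maintained explicitly. We identify them by the words they expand to, so a replacement does not affect the occurrences that merely contain it.
Long patterns are not maintained at all.
Instead, we go through the pairs $(c,\ell)$ by decreasing gain and ask whether some word of length $\ell$ has $c$ disjoint occurrences.
Such a question takes about $n/\ell$ time.
Both parts cost about $n\sqrt G$ per phase.

\paragraph{Structure of the Paper}
Section~\ref{sec:origins} relates the current grammar to an earlier one.
Section~\ref{sec:slide} gives the two-sided counting procedure, and Section~\ref{sec:anchors} selects the positions to which it is applied.
The algorithm is assembled in Section~\ref{sec:main}.
The proofs concerning auxiliary data structures are deferred to Section~\ref{sec:details}.
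Section~\ref{sec:by} derives two variants of the result, and Section~\ref{sec:concl} lists open problems.

\section{Origins and Expansions}\label{sec:origins}
Positions are numbered from 0, and $u[i..j)$ denotes $u[i]\cdots u[j-1]$.
We replace the letters of $w$ by their ranks, so that all symbols are integers of magnitude $\Oh(n)$.
A \emph{fragment} is a non-empty factor taken at a specific place.
We use the periodicity lemma~\cite{FW}: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

\begin{observation}\label{obs:sum}
The gains of all rounds sum to less than $n$.
Every pattern satisfies $\nov(u)\cdot|u|\le4\gain(u)$.
\end{observation}
\begin{proof}
The sum of $|R|-1$ over all right-hand sides $R$ starts at $n-1$, and a round lowers it by exactly its gain.
The second claim holds because $k\le2(k-1)$ for $k\ge2$.
\end{proof}

Fix a moment of the execution, called the \emph{base}.
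Let $W$ be the concatenation of the right-hand sides at that moment, with distinct separators between them. Then $|W|\le2n$.
We call the symbols of $W$ \emph{letters}.
Rules and nonterminals created after the base are \emph{new}.
The \emph{expansion} $\hat u$ of a word $u$ is obtained by unfolding all new nonterminals.

Each symbol of a current right-hand side has an \emph{origin}, which is an interval of positions of $W$ spelling its expansion.
At the base the origin is the position of the symbol itself.
A nonterminal that replaces an occurrence receives the union of the origins in that occurrence.
The right-hand side of the added rule consists of the symbols of the first replaced occurrence, with their origins.
Thus adjacent symbols have adjacent origins, and every fragment of a right-hand side has an interval as its origin.

\begin{example}
Take $W=w$ in Example~\ref{ex}.
After the first round the three symbols $X$ have origins $[0,4)$, $[5,9)$ and $[10,14)$.
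The two occurrences of $\texttt{bc}$ have origins $[1,3)$ and $[15,17)$.
\end{example}

For a word $v$, let $\Phi(v)$ be the result of applying to $v$, in order, the left-to-right replacements of all rounds since the base.
The next lemma is a variant of the known invariants of global algorithms~\cite{Charikar}.

\begin{lemma}\label{lem:cons}
\begin{enumerate}[(a)]
\item A fragment with expansion $v$ spells $\Phi(v)$, unless it is the whole right-hand side of a new rule.
\item The right-hand side of a new rule has at least two symbols. No other fragment with at least two symbols has the same expansion.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims hold at the base.
Consider a round that replaces $u$ by $X$, and let $\varphi$ denote this replacement.

(a) Let $f$ be a fragment, after the round, of a right-hand side that already existed.
Let $f'$ be the fragment of that right-hand side with the same origin before the round.
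No replaced occurrence crosses an end of $f'$, so the scan treats $f'$ as it would in isolation. Hence $f=\varphi(f')$.
Now let $f$ be a proper fragment of the right-hand side of $X$.
It was a proper fragment of a right-hand side before the round, and $\varphi(f)=f$ because $|f|<|u|$.
In both cases the claim follows by induction.

(b) The word $u$ has two occurrences, so by induction no occurrence of $u$ is the whole right-hand side of a new rule.
Hence these right-hand sides keep at least two symbols, their expansions differ from $\hat u$, and $\Phi(\hat u)=u$ before the round.
From this round on we have $\Phi(\hat u)=X$, since a single symbol is never replaced.
So the right-hand sides of new rules have distinct expansions, and by (a) any other fragment with one of these expansions is a single symbol.
\end{proof}

\begin{lemma}\label{lem:laminar}
Suppose that the origins of two distinct right-hand sides intersect.
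Then exactly one of them, called the \emph{lower} one, has its origin inside the origin of a single symbol of the other.
\end{lemma}
\begin{proof}
At the base the origins are disjoint, and merging symbols preserves the containment.
Let a right-hand side $N$ be created from an occurrence in $R$.
Its origin is that of a symbol of $R$, so $N$ is lower than $R$ and than everything above $R$.
A right-hand side lower than $R$ lies within one former symbol of $R$, which either belongs to $N$ or is disjoint from $N$.
Finally, the containment cannot hold both ways: one of the two rules is new, so it has at least two symbols.
\end{proof}

Hence the right-hand sides whose origins contain a given position form a chain.

\begin{lemma}\label{lem:mono}
Suppose that some fragment with at least two symbols has expansion $v$.
Then all such fragments spell the same word, denoted by $u_v$, and two of them are disjoint if and only if their origins are disjoint.
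Moreover, $u_v$ was defined at every moment since the base, and neither $|u_v|$ nor $\nov(u_v)$ has ever increased.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:cons}.
The second is clear within one right-hand side.
Suppose that two such fragments lie in different right-hand sides and have intersecting origins.
By Lemma~\ref{lem:laminar}, one origin lies within the origin of a single symbol of the other fragment.
This is impossible, since both origins have length $|v|$ and both fragments have at least two symbols.

For the last claim, note that the origin of a fragment after a round was the origin of a fragment with at least as many symbols before the round.
\end{proof}

We write $\gain[v]=\gain(u_v)$ if $u_v$ is defined and is a pattern, and $\gain[v]=0$ otherwise.
By Lemma~\ref{lem:mono} this value never increases.
We call a pattern $u$ \emph{tight} if $|\hat u|<\frac54|u|$.

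\begin{lemma}\label{lem:tight}
Assume that all gains at the base are at most $G$.
\begin{enumerate}[(a)]
\item Every current pattern of gain greater than $\frac45G$ is tight.
\item A word $z$ with $|z|\ge2$ has at most $\max(|z|,4G)$ occurrences in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $c=\nov(u)$. By Lemma~\ref{lem:mono}, $\hat u$ had at least $c$ disjoint occurrences at the base. Hence
$(c-1)(|\hat u|-1)\le G<\frac54(c-1)(|u|-1)$.

(b) Suppose that a left-to-right scan of $W$ picks $c$ disjoint occurrences of $z$.
Every occurrence starts within a picked one, so there are at most $c|z|$ occurrences.
If $c\ge2$, then $z$ was a pattern at the base, and $c|z|\le4G$ by Observation~\ref{obs:sum}.
\end{proof}

We also need to pass from positions of $W$ to current positions.
Let $h\ge2$ be a power of two, and let $r$ be a position of $W$.
Among the right-hand sides whose origins contain $r$ and have length at least $h$, let $\host_h(r)$ be the lowest one.
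Let $\loc_h(r)$ be the position in $\host_h(r)$ of the symbol whose origin contains $r$.
Both values may be undefined.

\begin{lemma}\label{lem:host}
Let $u$ be a tight pattern with $h\le|u|<2h$.
If the origin of an occurrence of $u$ contains $r$, then $\loc_h(r)$ is the position of the symbol of this occurrence whose origin contains $r$.
\end{lemma}
\begin{proof}
Let the occurrence lie in $R$. The origin of $R$ has length at least $h$.
Each symbol of $u$ expands to at most $|\hat u|-|u|+1<\frac h2+1\le h$ letters.
So every right-hand side that is lower than $R$ and contains $r$ has an origin shorter than $h$. Hence $\host_h(r)=R$.
\end{proof}

An \emph{LCE query} asks for the length of the longest common extension, to the left or to the right, of two positions in the current right-hand sides.
The following lemma is proved in Section~\ref{sec:details}.

\begin{lemma}\label{lem:basic}
After $\Oh(n\log n)$-time preprocessing at the base, we can maintain the grammar in $\Oh(n\log n)$ space so that:
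\begin{itemize}
\item reading a symbol, converting between positions and origins in a given right-hand side, and computing $\loc_h$ take $\Oh(\log n)$ time;
\item an LCE query takes $\Oh(\log^2n)$ time, and $\Oh(\log n)$ time before the first round;
\item a round for $u$, given the occurrences to be replaced, takes $\Oh(\nov(u)\cdot|\hat u|\log n)$ time.
\end{itemize}
\end{lemma}

\section{Counting Occurrences with Two-Sided Contexts}\label{sec:slide}
The statistic that we maintain by local corrections is the number of disjoint intervals.
The proof of the next lemma is also deferred to Section~\ref{sec:details}.

\begin{lemma}\label{lem:intervals}
A set of $\Oh(n)$ distinct intervals of equal length can be maintained in linear space under insertions and deletions.
Each update takes $\Oh(\log n)$ amortized time and returns the maximum number of pairwise disjoint intervals in the set.
\end{lemma}

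Let $A$ be a set of positions in the current right-hand sides, called \emph{anchors}.
A word $u$ is \emph{$c$-anchored} in $A$ if, for some $x\in[0,|u|)$, it has $c$ disjoint occurrences whose starting positions $i$ all satisfy $i+x\in A$.

\begin{lemma}\label{lem:slide}
Given $m$ anchors and a length $\ell\le n$, we can find the largest $c\ge2$ such that some word of length $\ell$ is $c$-anchored, together with an occurrence of this word, or report that there is no such $c$.
This takes $\Oh(m\log^2n)$ time plus $\Oh(m\log n)$ LCE queries.
\end{lemma}
\begin{proof}
For $x\in[0,\ell)$ define two partitions of $A$.
Distinct anchors are together in $\mathcal L_x$ if they are preceded by the same $x$ symbols.
They are together in $\mathcal R_x$ if the same $\ell-x$ symbols start at both.
An anchor that lacks the required symbols forms a singleton.
A \emph{group} is a non-empty intersection of a set of $\mathcal L_x$ with a set of $\mathcal R_x$.
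A group with at least two elements consists of all anchors that lie at offset $x$ in an occurrence of one word of length $\ell$.
Two of these occurrences are disjoint exactly when their anchors are at distance at least $\ell$.
Here we number the positions so that different right-hand sides are at distance at least $n$.

Sort the anchors by their right contexts, and compute the common extensions of neighbors in this order.
The sets of $\mathcal R_x$ are the maximal ranges in which these extensions are at least $\ell-x$.
Thus, as $x$ grows, $\mathcal R_x$ changes by fewer than $m$ merges, and we know the value of $x$ for each merge.
Give every set a label, and in a merge let the smaller set take the label of the larger one.
Then each anchor changes its label at most $\log_2m$ times.
We record all these changes.
In the same way we record the changes of $\mathcal L_x$ as $x$ decreases, and then we reverse them.

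A group is identified by a pair of labels.
Both labels depend on the single parameter $x$, so each anchor changes its group at most $2\log_2m$ times.
We sort the changes by $x$ and sweep over them, starting from the groups for $x=0$.
For each group we store the intervals $[a,a+\ell)$ of its anchors $a$ in the structure of Lemma~\ref{lem:intervals}.
A change costs one deletion, one insertion and $\Oh(1)$ dictionary operations.
We read the counts of all groups at $x=0$. After all the changes for a later $x$, we read the counts of the groups they affected.
We return the largest count seen, provided that it is at least 2, with an occurrence given by any anchor of its group and the offset $x$.
\end{proof}

\section{Anchors for Long Patterns}\label{sec:anchors}
Fix a length $\ell$ with $8\le\ell\le|W|$.
Let $h$ be the power of two with $h\le\ell<2h$, and let $\tau=h/8$.
We select $\Oh(n/\ell)$ positions of $W$ once, at the base, and derive anchors from them whenever they are needed.
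Taking anchors from synchronizing positions, ends of runs and Lyndon roots is known from longest common factor algorithms~\cite{LCF}.
Here we must also cope with the replacements made since the base, and we must capture a whole maximum set of disjoint occurrences.

\begin{fact}[Kempa and Kociumaka~\cite{KK}]\label{fact:sync}
For $\tau\le|W|/2$, one can compute deterministically in $\Oh(|W|)$ time a set $S\subseteq[0,|W|-2\tau]$ of size $\Oh(|W|/\tau)$ such that:
\begin{enumerate}[(i)]
\item if $W[i..i+2\tau)=W[j..j+2\tau)$, then $i\in S$ if and only if $j\in S$;
\item for $0\le i\le|W|-3\tau+1$, the set $S\cap[i,i+\tau)$ is empty if and only if $W[i..i+3\tau-1)$ has a period at most $\tau/3$.
\end{enumerate}
\end{fact}

A \emph{run} is a fragment of $W$ whose smallest period $q$ is at most half of its length and which cannot be extended with this period.
Its \emph{Lyndon root} is the lexicographically smallest rotation of its prefix of length $q$.
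All runs, with the first occurrences of their Lyndon roots, can be computed in linear time~\cite{Runs}.
A \emph{$\tau$-run} is a run with $q\le\tau/3$ and length at least $2\tau$.
By the periodicity lemma, two $\tau$-runs overlap by less than $2\tau/3$.
So there are $\Oh(n/\tau)$ of them, of total length $\Oh(n)$.

In each $\tau$-run we mark the first occurrence of the Lyndon root, and then further positions at steps of $q\lfloor\tau/q\rfloor$.
We mark a position $r$ only if $W[r..r+2\tau)$ lies in the run.
The marked positions are called \emph{probes}.
The step lies between $2\tau/3$ and $\tau$, so there are $\Oh(n/\tau)$ probes.

We partition $S$, and separately the set of probes, according to the word $W[r..r+2\tau)$.
The parts are the \emph{classes} for $\ell$.
They depend only on $\tau$ and have total size $\Oh(n/\ell)$.
Using the suffix array of $W$, we compute them for all $\tau$ in $\Oh(n\log n)$ time.

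For a class $K$, the set $\Anchors(K,\ell)$ is computed in the current grammar, skipping undefined values.
If $K$ is a class of $S$, it consists of the positions $\loc_h(r)$ for $r\in K$.
If $K$ is a class of probes with period $q$, each $r\in K$ contributes as follows.
\begin{enumerate}[1.]
\item Let $a=\loc_h(r)$. Continue only if $\loc_h(r+q)=a+p$ for some $p>0$, in the same right-hand side.
\item With two LCE queries, find the maximal fragment $Z$ with period $p$ that contains the positions $a,\ldots,a+p-1$. We call $Z$ a \emph{stretch}. Add its first and last position.
\item Let $b_0<b_1<\cdots$ be the positions of $Z$ congruent to $a$ modulo $p$, and let $k=\lceil\ell/p\rceil$.
Add every $b_t$ with $t\bmod k\in\{0,1,2\}$ and $|b_t-a|<\ell$.
\end{enumerate}
Each element of $K$ contributes $\Oh(1)$ anchors, at the cost of $\Oh(\log n)$ time and $\Oh(1)$ LCE queries.

\begin{lemma}\label{lem:anchors}
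Let $u$ be a tight pattern of length $\ell$.
There is a class $K$, determined by $\hat u$ and $\tau$, such that $u$ is $\nov(u)$-anchored in $\Anchors(K,\ell)$.
\end{lemma}
\begin{proof}
Suppose first that some factor of $\hat u$ of length $3\tau-1$ has no period at most $\tau/3$.
By Fact~\ref{fact:sync}, there is an offset $y\le|\hat u|-2\tau$ such that every occurrence of $\hat u$ in $W$ has an element of $S$ at offset $y$.
These elements lie in one class.
By Lemma~\ref{lem:host}, every occurrence of $u$ has an anchor at the symbol whose expansion covers offset $y$, and we are done.

Otherwise, the periodicity lemma applied to consecutive factors of length $3\tau-1$ shows that the smallest period $q$ of $\hat u$ is at most $\tau/3$.
The origins of all occurrences of $u$ then lie in $\tau$-runs with a common Lyndon root $\lambda$.
Let $K$ be the class of the probes of the $\tau$-runs with this root.

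\emph{A periodic part of $u$.}
Let $L=|\hat u|$.
Of the offsets $0,\ldots,L$ in $\hat u$, exactly $\ell+1$ are boundaries of symbols of $u$, and $L-\ell$ are not.
Call $y\in[0,L-q]$ \emph{good} if both $y$ and $y+q$ are boundaries.
As $u$ is tight, the number of good offsets is at least
$$(L-q+1)-2(L-\ell)>\tfrac34\ell-q+1>3\tau+1.$$
Let $y_1$ and $y_2$ be the first and the last good offset, so that $y_2-y_1>3\tau$.
The proper fragments of $u$ that expand to $\hat u[y_1..y_2)$ and $\hat u[y_1+q..y_2+q)$ have equal expansions.
By Lemma~\ref{lem:cons}(a) they are equal.
Hence the fragment $f$ of $u$ that expands to $\hat u[y_1..y_2+q)$ has a period $p$, and any $p$ consecutive symbols of $f$ expand to exactly $q$ letters.
In particular, for $y\in[y_1,y_2)$ the symbol covering $y+q$ lies $p$ places after the symbol covering $y$.

Consider any occurrence of $u$.
Since $y_2-y_1>3\tau$, its origin contains a probe $r\in K$ at some offset in $[y_1,y_2)$.
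By Lemma~\ref{lem:host}, for this probe Step~1 finds a position $a$ in $f$ and the period $p$.
Step~2 then finds the stretch that contains $f$.
We distinguish two cases.

\emph{Case 1: $p$ is not a period of $u$.}
Extend $f$ within $u$ as far as possible with period $p$.
On at least one side the extension stops before the end of $u$.
On that side the stretch ends at the same offset in every occurrence of $u$, and Step~2 makes this position an anchor.

\emph{Case 2: $p$ is a period of $u$.}
Now every occurrence of $u$ lies inside its stretch.
The occurrences of $\lambda$ in $\hat u$ are $q$ apart.
So the symbols covering those of their starting offsets that lie in $[y_1,y_2)$ have one residue $x\in[0,p)$ modulo $p$ in $u$.
For an occurrence at position $i$ and its probe, this gives $a\equiv i+x\pmod p$.

The word $u[0..p)$ is primitive, because it expands to a rotation of $\lambda$.
Therefore the occurrences of $u$ in one stretch $Z$ are congruent modulo $p$, and their probes define the same sequence $b_0,b_1,\ldots$
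These occurrences start at $b_t-x$ for consecutive values of $t$.
The first of them starts within the first $p$ positions of $Z$, so it has $t\le1$.

Consider the $\nov(u)$ occurrences picked by the left-to-right scan.
Two distinct stretches with period $p$ overlap by fewer than $p$ symbols.
Hence an occurrence picked in an earlier stretch can overlap only the first occurrence in $Z$, and the first occurrence picked in $Z$ has $t\le2$.
Each next occurrence picked in $Z$ has its index $t$ greater by exactly $k=\lceil\ell/p\rceil$.
So every picked occurrence $i$ satisfies $i+x=b_t$ with $t\bmod k\in\{0,1,2\}$.
Both $b_t$ and the position $a$ of its probe lie in this occurrence, so Step~3 makes $b_t$ an anchor.
\end{proof}

\section{$\Oh(n^{4/3}\log^3n)$-time Construction of the Grammar}\label{sec:main}
Rounds of large gain are performed one by one.

\begin{lemma}\label{lem:single}
A pattern of maximum gain can be found, and its round performed, in $\Oh(n\log^3n)$ time and $\Oh(n\log n)$ space.
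\end{lemma}
\begin{proof}
Make the current moment the base. Then every pattern is tight, and an LCE query takes $\Oh(\log n)$ time.
For $2\le\ell<8$, apply Lemma~\ref{lem:slide} with all positions as anchors.
For each $\ell\ge8$, apply it to $\Anchors(K,\ell)$ for every class $K$.
No reported count exceeds the true one, and by Lemma~\ref{lem:anchors} the maximum count for each length is attained.
The time is $\sum_\ell\Oh(\frac n\ell\log^2n)=\Oh(n\log^3n)$.
The replacement itself is done by linear-time pattern matching.
\end{proof}

The other rounds are performed in \emph{phases}.
A phase starts when all gains are at most some integer $G\ge1$, and it ends when all gains are at most $\frac45G$.
It has an integer parameter $s$ with $8\le s\le8\sqrt G$.

The start of the phase is the base.
A \emph{cell} is a distinct factor $v$ of $W$ without separators and with $2\le|v|\le2s$.
For each cell we store the origins of all fragments that have at least two symbols and expansion $v$.
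They are kept in the structure of Lemma~\ref{lem:intervals}, each with a pointer to its right-hand side.
By Lemma~\ref{lem:mono} this structure gives $\nov(u_v)$, and any stored origin gives $|u_v|$.
So $\gain[v]$ can be computed in $\Oh(\log n)$ time.
A trie of the words $W[i..i+2s)$ yields a table that maps each origin of length at most $2s$ to its cell.
All this is built in $\Oh(ns\log n)$ time and takes $\Oh(ns)$ space.

Cells wait in buckets indexed by a possibly outdated gain.
We maintain the following invariant.

\medskip\noindent{\bf Invariant$(\theta)$:}
\begin{enumerate}[\bf(A)]
\item No pattern has gain greater than $\theta$.
\item Each cell $v$ with $\gain[v]>\frac45G$ lies in one bucket, whose index is between $\gain[v]$ and $\theta$.
\end{enumerate}

\begin{center}
\fbox{\begin{minipage}{13.5cm}
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\quad\=\kill
{\bf Algorithm} \textsc{Phase}$(G,s)$\\
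\>make the current moment the base; build the classes and the cells\\
\>{\bf foreach} cell $v$ with $\gain[v]>\frac45G$ {\bf do} insert $v$ into $\Bucket[\gain[v]]$\\
\>{\bf for} $\theta:=G$ {\bf downto} $\lfloor\frac45G\rfloor+1$ {\bf do}\\
\>\>{\bf while} $\Bucket[\theta]$ is not empty {\bf do}\\
\>\>\>remove a cell $v$ from $\Bucket[\theta]$\\
\>\>\>{\bf if} $\gain[v]=\theta$ {\bf then} $\Replace(u_v)$\\
\>\>\>{\bf else if} $\gain[v]>\frac45G$ {\bf then} insert $v$ into $\Bucket[\gain[v]]$\\
\>\>{\bf foreach} $(c,\ell)$ with $(c-1)(\ell-1)=\theta$ and $s<\ell\le|W|$ {\bf do}\\
\>\>\>{\bf foreach} class $K$ for $\ell$ {\bf do}\\
\>\>\>\>{\bf while} some word $u$ of length $\ell$ is $c$-anchored in $\Anchors(K,\ell)$ {\bf do}\\
\>\>\>\>\>$\Replace(u)$
\end{tabbing}
\end{minipage}}
\end{center}

We call an evaluation of the last loop condition a \emph{test}.
Each test computes $\Anchors(K,\ell)$ anew and applies Lemma~\ref{lem:slide}, so it takes $\Oh(|K|\log^3n)$ time.

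\paragraph{Description of the $\Replace(u)$ Operation}
The operation receives one occurrence of a pattern $u$ with $\frac45G<\gain(u)\le G$, and it performs the round for $u$.
By Lemma~\ref{lem:tight}, $u$ is tight and $\hat u$ has $\Oh(G)$ occurrences in $W$.
We list them using the suffix array and the LCP array of $W$.
Let $h$ be the power of two with $h\le|u|<2h$.
For an occurrence of $\hat u$ at position $r$, we check whether it is the origin of the fragment of $|u|$ symbols that starts at $\loc_h(r)$.
By Lemmas~\ref{lem:mono} and~\ref{lem:host}, this finds exactly the occurrences of $u$.
We sort them by origin and pick disjoint ones from left to right.

The picked occurrences are replaced one at a time.
Replacing an occurrence destroys only the fragments that coincide with it or have an end strictly inside it.
Every other fragment keeps its origin, and hence its cell.
A stored fragment has at most $2s$ symbols, so we enumerate and delete $\Oh(|u|s)$ origins per occurrence.
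Finally we insert the $\Oh(|u|s)$ origins of the short fragments of the added right-hand side.
Since $\nov(u)\cdot|\hat u|=\Oh(G)$, the operation takes $\Oh(Gs\log n)$ time.

\begin{lemma}\label{lem:correct}
Every round performed by \textsc{Phase} is for a pattern of maximum gain.
At the end, all gains are at most $\frac45G$.
\end{lemma}
\begin{proof}
Invariant$(G)$ holds when the main loop starts.
Suppose that Invariant$(\theta)$ holds when iteration $\theta$ starts.
Part (A) persists during the iteration, because gains never increase.
Part (B) persists too: a cell removed from its bucket is reinserted unless its gain is at most $\frac45G$, and after $\Replace(u_v)$ we have $\gain[v]=0$ by Lemma~\ref{lem:cons}(b).
Each pattern passed to $\Replace$ has gain at least $\theta$, so by (A) it has maximum gain.

The iteration empties $\Bucket[\theta]$. It remains to show that no pattern $u$ of gain $\theta$ is left at its end.
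Suppose that there is one, and let $c=\nov(u)$, $\ell=|u|$ and $v=\hat u$.
By Lemma~\ref{lem:mono}, throughout the iteration we had $\nov(u_v)\ge c$ and $|u_v|\ge\ell$.
By (A), both were equalities.
Moreover, $u_v$ was tight by Lemma~\ref{lem:tight}(a).

If $\ell\le s$, then $|v|\le2s$, so $v$ is a cell. By (B) it lies in $\Bucket[\theta]$, which is empty.
If $\ell>s$, consider the pair $(c,\ell)$ and the class given for $v$ by Lemma~\ref{lem:anchors}.
The last test for this pair and this class failed, although $u_v$ was $c$-anchored at that moment.
Both cases are contradictory.
\end{proof}

\paragraph{Complexity of the Algorithm}
\begin{lemma}\label{lem:phase}
\textsc{Phase}$(G,s)$, for $G\le n$, takes $\Oh(n(s+G/s)\log^3n)$ time and $\Oh(n(s+\log n))$ space.
\end{lemma}
\begin{proof}
The preprocessing takes $\Oh(ns\log n)$ time, which includes listing the pairs $(c,\ell)$ by their gains.
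By Observation~\ref{obs:sum} the phase has $\Oh(n/G)$ rounds.
So all calls to $\Replace$ take $\Oh(ns\log n)$ time.

Consider a cell $v$ that is put in a bucket, and let $c_v$ be the number of its disjoint occurrences at the base.
Each reinsertion of $v$ follows a decrease of $\nov(u_v)$ or of $|u_v|$.
Hence $v$ is examined at most $c_v+|v|$ times.
We have $c_v|v|>\frac45G$ and $|v|\le16\sqrt G$, so $|v|=\Oh(c_v)$.
The sum of $c_v$ over all cells is $\Oh(ns)$.
Thus the buckets cost $\Oh(ns\log n)$ time.

A class consists of occurrences of one word of length $2\tau\le\ell\le G+1$.
By Lemma~\ref{lem:tight}(b) it has size $\Oh(G)$.
Each successful test is followed by a round, so the successful tests take $\Oh(n\log^3n)$ time in total.

For each pair $(c,\ell)$ there is one failed test per class, and these classes have total size $\Oh(n/\ell)$.
For a given $\ell$ there are at most $G/(\ell-1)$ values of $c$.
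So the failed tests take time
$$\sum_{\ell>s}\frac{G}{\ell-1}\cdot\Oh\Big(\frac n\ell\log^3n\Big)=\Oh\Big(\frac{nG}{s}\log^3n\Big).$$
The cells take $\Oh(ns)$ space, and everything else takes $\Oh(n\log n)$ space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_0=\lceil n^{2/3}\rceil$.
We use Lemma~\ref{lem:single} as long as the maximum gain exceeds $G_0$.
By Observation~\ref{obs:sum} there are at most $n^{1/3}$ such rounds.
Then, starting from $G=G_0$, we run \textsc{Phase}$(G,\lfloor8\sqrt G\rfloor)$ and set $G:=\lfloor\frac45G\rfloor$, until $G=0$.
By Lemma~\ref{lem:correct} this is an execution of \Greedy.
A phase takes $\Oh(n\sqrt G\log^3n)$ time and $\Oh(n(\sqrt G+\log n))$ space.
The values of $G$ decrease geometrically, so the total time is $\Oh(n^{4/3}\log^3n)$.
\end{proof}

\section{Implementation Details}\label{sec:details}
\begin{proof}[Proof of Lemma~\ref{lem:basic}]
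We build the suffix array and the LCP array of $W$, with range minimum queries.
This allows us to compare two fragments of $W$ in constant time (see~\cite{CHL}).
Each right-hand side is stored as a balanced tree of its symbols, ordered by origin and equipped with subtree sizes.
The trees support reading a symbol and converting between positions and origins.

By Lemma~\ref{lem:cons}, two fragments with the same number of symbols are equal if and only if their expansions are equal.
So an equality test takes $\Oh(\log n)$ time, and an LCE query reduces to a binary search.
Before the first round, it is a single query to $W$ or to its reverse.

We store the arrays $\host_h$ for all $h$ explicitly. Then $\loc_h(r)$ needs one search in a tree.
A round deletes $\nov(u)\cdot|u|$ symbols, inserts $\nov(u)$ symbols, and builds one tree of size $|u|$.
Let the added right-hand side $N$ come from $R$ and have origin $I$.
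In the chain of each $r\in I$, it is placed immediately below $R$.
Hence it suffices to change $\host_h(r)$ from $R$ to $N$ for all $h\le|I|$ and all $r\in I$ with $\host_h(r)=R$.
This takes $\Oh(|\hat u|\log n)$ time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:intervals}]
We represent the left-to-right selection by a path in a dynamic tree. This is a standard device, see also~\cite{Gavruskin}.
Keep the endpoints of all half-open intervals in a sorted list, with right endpoints first in case of a tie.
Each left endpoint has an edge of weight 1 to the right endpoint of its interval.
Each right endpoint, except the last, has an edge of weight 0 to the next element of the list.
These edges form a tree rooted at the last element.

The path from the first element to the root repeatedly takes the leftmost interval that is disjoint from those already taken.
The intervals have equal lengths, so this selection is optimal, and the weight of the path is the required number.
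An insertion or a deletion changes $\Oh(1)$ edges.
Dynamic trees~\cite{ST} support these changes and the path query in $\Oh(\log n)$ amortized time.
\end{proof}

\section{By-Products of the Algorithm}\label{sec:by}
Only the cells need more than $\Oh(n\log n)$ space, and their size is controlled by $s$.
This gives a trade-off.

\begin{theorem}
For every integer $\sigma$ with $1\le\sigma\le n^{1/3}$, the \GG\ problem can be solved in $\Oh(n^{3/2}\sigma^{-1/2}\log^3n)$ time and $\Oh(n(\sigma+\log n))$ space.
\end{theorem}
\begin{proof}
Use $G_0=\lceil\sqrt{n\sigma}\,\rceil$ and $s=\min(8\sigma,\lfloor8\sqrt G\rfloor)$ in the proof of Theorem~\ref{thm:main}.
We omit the common factor $\log^3n$.
The rounds of gain above $G_0$ cost $\Oh(n^2/G_0)$.
The phases with $G\ge\sigma^2$ cost $\Oh(nG_0/\sigma)$ in total, and the remaining phases cost $\Oh(n\sigma)$.
Each of these three terms is $\Oh(n^{3/2}\sigma^{-1/2})$.
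\end{proof}

Another natural version of the heuristic selects a pattern of largest \emph{area} $\nov(u)\cdot|u|$.

\begin{theorem}
The bounds of both previous theorems also hold when each round selects a pattern of largest area.
\end{theorem}
\begin{proof}
Use areas in place of gains, and the pairs $c,\ell\ge2$ with $c\ell=\theta$ in \textsc{Phase}.
The area is strictly increasing in both $c$ and $\ell$, as Lemma~\ref{lem:correct} requires.
By Observation~\ref{obs:sum}, the areas of all rounds sum to less than $4n$.
Lemma~\ref{lem:tight}(a) now follows from $c|\hat u|\le G<\frac54c|u|$, and part (b) follows from $c|z|\le G$.
For each $\ell$ there are at most $G/\ell$ values of $c$, and a cell put in a bucket still satisfies $c_v|v|>\frac45G$.
No other property of the gain was used.
\end{proof}

\section{Conclusions}\label{sec:concl}
We have shown that \Greedy\ can be executed exactly in $\Oh(n^{4/3}\log^3n)$ time.
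The algorithm combines explicit bookkeeping for short patterns with a sparse two-sided search for long ones.

It remains open whether near-linear time is possible.
The hardest case for our method is that of patterns whose length and number of occurrences are both about $n^{1/3}$.
There, recomputing from scratch, maintaining the cells and testing all pairs $(c,\ell)$ have about the same cost.
It would also be interesting to achieve the running time of Theorem~\ref{thm:main} in near-linear space.

\end{document}
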